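# The number of extreme convex, exact and totally balanced games

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to a constant factor in the exponent, the number of extreme rays of three classical cones of $n$-player games. The cone of convex (supermodular) games, studied by Edmonds and Shapley, has $2^{\Theta(2^n)}$ extreme rays. The cones of exact games and of totally balanced games each have $2^{\Theta(2^n n\log n)}$. We also show that the ratio of two singleton values of an extremal polymatroid can be as large as $2^{\Omega(2^n)}$, which is optimal up to the constant. It follows from these results that $n$ discrete random variables admit $2^{\Theta(2^n)}$ conditional independence structures.

## 1. Introduction

A *game* on an $n$-element set $N$ is a function $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. We write $S+i$ for $S\cup\{i\}$, $S-i$ for $S\setminus\{i\}$, and $x(S)=\sum_{i\in S}x_i$. Games of the form $S\mapsto x(S)$ are *additive*. The core of the subgame on $S$ is
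$$C_v(S)=\{x\in\mathbb R^S:\ x(S)=v(S),\ x(T)\ge v(T)\text{ for all }T\subseteq S\}.$$
The game $v$ is

- *totally balanced* if $C_v(S)\ne\emptyset$ for all nonempty $S$;
- *exact* if for every $S$ some $x\in C_v(N)$ has $x(S)=v(S)$;
- *supermodular*, or *convex*, if for all $T$ and all distinct $i,j\notin T$,
$$\Delta_{ij}v(T):=v(T+i+j)-v(T+i)-v(T+j)+v(T)\ge0 .$$

These games form polyhedral cones $\mathcal T_n\supseteq\mathcal E_n\supseteq\mathcal S_n$. Each cone is pointed modulo additive games. A game is *extreme* in one of the cones if it spans an extreme ray of the quotient. Let $t_n,e_n,s_n$ be the respective numbers of extreme rays. Logarithms are to base 2.

### Previous results

The facets of all three cones are known. Those of $\mathcal S_n$ are given by the inequalities above. Those of $\mathcal T_n$ were found by Kroupa and Studený [10], and those of $\mathcal E_n$ by Studený and Kratochvíl [14]. Much less is known about the extreme rays. It is remarked in [14] that their numbers seem to grow more than exponentially.

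For $\mathcal S_n$ the problem goes back to Edmonds [4] and Shapley [12]. One has $s_4=37$ and $s_5=117978$, and $s_6$ is unknown [3]. The best previous bounds are due to Loho, Padrol and Poullot [11], who improved those of Haiman and Yao [7]. For large $n$ they read
$$2^{n-2}\le\log s_n\le 2^n\log n .$$

For $e_n$ and $t_n$ we know of no published asymptotic estimate. The facet descriptions give $\log e_n,\log t_n=O(2^nn^2)$.

A related question is how large the values of an extreme function can be. A *polymatroid* is a nondecreasing submodular function $\rho$ with $\rho(\emptyset)=0$. It is *extremal* if it spans an extreme ray of the cone of polymatroids. Let $\lambda_n$ be the maximum of $\rho(\{i\})/\rho(\{j\})$ over extremal polymatroids on $n$ elements with $\rho(\{j\})>0$. Csirmaz [2] proved
$$\frac{n}{2\log n}\le\lambda_n<2^{2^n}.$$
He conjectured that $\lambda_n$ grows at least exponentially, and posed the problem of lowering the doubly exponential upper bound.

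### New results

**Theorem 1.**

(a) For $n\ge3$ we have $s_n\le 8^{2^n}$, and $\mathcal S_n$ has at most $22^{2^n}$ nonempty faces. Consequently $\log s_n=\Theta(2^n)$.

(b) There is a constant $c>0$ such that, for all large $n$, both $\log e_n$ and $\log t_n$ lie between
$$c\,2^n n\log n\qquad\text{and}\qquad\left(\tfrac12+o(1)\right)2^n n\log n .$$

**Theorem 2.** For $n\ge9$ we have $\lambda_n\ge 2^{2^{n-8}-1}$. Consequently $\log\lambda_n=\Theta(2^n)$.

Theorem 2 proves Csirmaz's conjecture and shows that his upper bound has the right order in the exponent. Theorem 1 has the following consequences in neighbouring fields.

**Corollary 3.**

(a) For $n\ge 3$, the number of conditional independence structures of $n$ finitely valued random variables lies between $2^{2^{n-2}}$ and $22^{2^n}$.

(b) The polytope of coherent lower probabilities on $n$ points has $2^{\Theta(2^n n\log n)}$ vertices. The cone of XOS (fractionally subadditive) valuations on $n$ items has $2^{\Theta(2^n n\log n)}$ extreme rays.

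### Methods

The upper bounds (Section 2) are short. They use the size of the coefficients of the defining inequalities instead of the number of inequalities. The volume argument there is of the kind used by Elbassioni, Lotker and Seidel [5] for polyhedra with $0/1$ constraint matrices.

The main work is the lower bound in Theorem 1(b). It must store $\Omega(n\log n)$ bits per coalition in an extreme game. In Section 3 we build a $k$-variable parametric linear program with coefficients $0,\pm1$ and $k^{\Omega(k)}$ breakpoints. This uses iterated folding, familiar from Goldfarb's cube (see [6]) and from sawtooth networks [15]. It also uses a device for multiplying many variables at once, inspired by Håstad [8] and Alon and Vũ [1]. In Section 4 we place $\Omega(2^n)$ copies of this program inside one game.

Section 5 proves Theorem 2 by running a chain of doubling relations along a Gray code. Auxiliary notation is local to each section.

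## 2. Upper bounds

**Lemma 4.** Let $A\subset\mathbb Z^d$ be finite, with $\|a\|_1\le L$ for all $a\in A$. The number of nonempty faces of $C=\{x:\langle a,x\rangle\ge0\text{ for all }a\in A\}$ is at most the number of $u\in\mathbb Z^d$ with $\|u\|_1\le Ld$.

*Proof.* Given a face $F$, choose a maximal linearly independent set among the members of $A$ that vanish on $F$, and let $u$ be its sum. Then $\|u\|_1\le Ld$. Also $F=\{x\in C:\langle u,x\rangle=0\}$, so $u$ determines $F$. ∎

**Faces of $\mathcal S_n$.** Here $d=2^n-1$ and $L=4$. Since $\sum_{j\in\mathbb Z}(4/5)^{|j|}=9$, the number of integer vectors with $\|u\|_1\le4d$ is at most $(5/4)^{4d}9^d<22^d$.

**Rays of $\mathcal S_n$.** Normalize games to vanish on singletons, and let $d=2^n-n-1$. We obtain a pointed full-dimensional cone in $\mathbb R^d$. The set $A$ of coefficient vectors of its defining inequalities consists of integer points of the convex body
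$$P=\Big\{x\in\mathbb R^d:\ \sum_i\max(x_i,0)\le2,\ \ \sum_i\max(-x_i,0)\le2\Big\}.$$
Summing over orthants gives
$$\operatorname{vol}P=\sum_{j=0}^d\binom dj\frac{2^d}{j!\,(d-j)!}=\frac{2^d}{d!}\binom{2d}{d}\le\frac{8^d}{d!}.$$

By duality, $s_n$ is the number of facets of $\operatorname{cone}(A)$. Fix $a\in A$. For each facet $F$ not containing $a$, choose $d-1$ linearly independent members of $A\cap F$. Together with $0$ and $a$ they span a lattice simplex in $P$, of volume at least $1/d!$.

If $p$ is interior to this simplex, the half-line $p-\mathbb R_{\ge0}\,a$ leaves $\operatorname{cone}(A)$ through the relative interior of $F$. So different facets give simplices with disjoint interiors, and at most $8^d$ facets omit $a$. Every facet omits a member of any fixed basis contained in $A$. Hence $s_n\le d\,8^d\le8^{2^n}$.

Together with the bound $s_n\ge2^{2^{n-2}}$ for large $n$ from [11], this proves Theorem 1(a). Section 5 gives an independent proof that $\log s_n=\Omega(2^n)$.

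**The cones $\mathcal E_n$ and $\mathcal T_n$.** Membership in either cone means that certain systems of the form
$$x(T)\ge v(T)\ \ (T\subseteq M),\qquad x(S)=v(S),\qquad x(M)=v(M)$$
are solvable, where $S\subseteq M\subseteq N$. By Farkas' lemma, such a system is solvable if and only if $\sum_T\mu_Tv(T)\le0$ for every linear dependence $\sum_{T\subseteq M}\mu_T\chi_T=0$ with $\mu_T\ge0$ for $T\ne S,M$. Here $\chi_T$ is the incidence vector of $T$.

Every dependence is a sum of support-minimal dependences whose signs agree with it, so the support-minimal ones suffice. Each has at most $n+1$ terms. By Cramer's rule and Hadamard's inequality, it can be scaled to have integer coefficients of absolute value at most $n^{n/2}$.

Apply Lemma 4 with $d=2^n-1$ and $L=\lceil (n+1)n^{n/2}\rceil$. The number of nonempty faces of either cone is at most
$$2^d\binom{Ld+d}{d}\le\big(2e(L+1)\big)^d=2^{(1/2+o(1))2^nn\log n}.$$
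This is the upper bound in Theorem 1(b).

## 3. A linear program with many breakpoints

**Proposition 5.** There is $c_0>0$ with the following property. For every large $k$ there are a set $A\subseteq\{0,\pm1\}^k$ and a finite subset $V$ of the cone
$$Q=\{\xi\in\mathbb R^k:\langle a,\xi\rangle\ge0\text{ for all }a\in A\}$$
such that $|V|\ge k^{c_0k}$ and:

- **(Q1)** Every $a\in A$ has at most $k/6$ nonzero entries.
- **(Q2)** Every $\xi\in V\cup\{0\}$ is the only point of $Q$ with first three coordinates $\xi_1,\xi_2,\xi_3$.
- **(Q3)** Every $\xi\in V$ has $\xi_1=1$. If $\eta\in\mathbb R^k$ satisfies $\langle a,\eta\rangle=0$ for all $a\in A$ with $\langle a,\xi\rangle=0$, then $\eta=\eta_1\xi$.

*Proof.* Let $q=16^h$ be the largest power of 16 with $23q\le k/6$. Put $K=2^h$ and $r=q/2$. Thus $q=K^4=\Theta(k)$, and we may assume $K\ge8$. We regard an equation as a pair of inequalities.

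**Step 1: two ways to multiply.** Let $z_1,\dots,z_r$ be variables. Each of the following devices adds new variables. These are linear functions of $z$, defined by equations with coefficients $0,\pm1$.

*Exact multiplication by $q$.* Pad $z$ with zeros to length $q$, and let $H$ be a Hadamard matrix of order $q$. Add the $2q$ variables $z'=Hz$ and $z''=H^{\mathsf T}z'$. Then $z''_j=qz_j$ for all $j$.

*Triangular multiplication by every integer from $0$ to $K^2$.* Choose distinct sets $\alpha_1,\dots,\alpha_r\subseteq[4h]$ with $2h\ge|\alpha_1|\ge\dots\ge|\alpha_r|$. Add the $q$ variables
$$\ell_P=\sum_{i:\ \alpha_i\subseteq P}z_i\qquad(P\subseteq[4h]).$$
For $\gamma\subseteq[4h]\setminus\alpha_j$, inclusion–exclusion gives
$$\sum_{\beta\subseteq\alpha_j}(-1)^{|\alpha_j\setminus\beta|}\,\ell_{\beta\cup\gamma}=\sum_{i:\ \alpha_j\subseteq\alpha_i\subseteq\alpha_j\cup\gamma}z_i .$$
The right side is $z_j$ plus some of the $z_i$ with $i<j$. There are at least $2^{2h}=K^2$ choices of $\gamma$, and their left sides involve disjoint sets of variables.

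For an integer $0\le\mu\le K^2$, add up $\mu$ of these identities. This gives a linear form $[\mu z]_j$ in the variables $\ell_P$, with coefficients $0,\pm1$, such that
$$[\mu z]_j=\mu z_j+\sum_{i<j}c_iz_i,\qquad 0\le c_i\le K^2. \tag{1}$$
The coefficients $c_i$ depend on $j$ and $\mu$.

**Step 2: the cone.** Take variables $w_j,x_j,y_j,u_j^0,u_j^1$ for $1\le j\le r$. Impose $y_1=u_1^0+u_1^1$ and, for $j<r$,
$$w_{j+1}=qw_j,\qquad x_{j+1}=q^2u_j^0-q^2u_j^1,\qquad y_{j+1}=q^4y_j+u_{j+1}^0+u_{j+1}^1 .$$
For $j\le r$ and $p\in\{0,1\}$, also impose
$$u_j^p\ \ge\ [2\kappa x]_j-[\kappa^2w]_j\qquad(0\le\kappa\le K,\ \ \kappa\equiv p \bmod 2). \tag{2}$$

Nine uses of exact multiplication and two of triangular multiplication express this system with coefficients $0,\pm1$. The number of variables is $5r+18q+2q\le23q\le k/6$. Add dummy variables, each constrained to be zero, to reach $k$ variables. Order the variables so that the first three are $w_1,x_1,y_r$. This defines $A$ and $Q$, and (Q1) holds.

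Fix real values of $w_1$ and $x_1$. By (1), the right sides of (2) at level $j$ depend only on these values and on the $u_i^0,u_i^1$ with $i<j$. So we may define the *greedy point* of $Q$ by taking $u_j^0,u_j^1$ as small as (2) allows, for $j=1,\dots,r$ in turn.

**Step 3: for given $(w_1,x_1)$, the greedy point is the unique minimizer of $y_r$.** Take any point of $Q$ with the same $(w_1,x_1)$. Let $\delta_j^p$ be its value of $u_j^p$ minus the greedy value, and put $d_j=|\delta_j^0|+|\delta_j^1|$.

The two values of $x_{i+1}$ differ by at most $q^2d_i$. By (1), the right sides of (2) at level $j$ differ by at most $E_j=K^2q^2\sum_{i<j}d_i$. Hence $\delta_j^p\ge-E_j$, which gives $\delta_j^p\ge|\delta_j^p|-2E_j$. The difference in $y_r$ is therefore
$$\sum_jq^{4(r-j)}(\delta_j^0+\delta_j^1)\ \ge\ \Big(1-\frac{4K^2q^2}{q^4-1}\Big)\sum_jq^{4(r-j)}d_j .$$
This is positive unless all $d_j$ vanish, in which case the two points coincide.

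In particular, every greedy point is the only point of $Q$ with its first three coordinates. This includes $0$, which is the greedy point for $w_1=x_1=0$.

**Step 4: the greedy point oscillates.** Let $w_1=1$ and $x_1=s$. Let $\theta_j(s)$ be the value of $x_j/w_j$ at the greedy point. It is continuous in $s$.

Suppose that $\theta_i(s)\in[0,K]$ for all $i<j$. By (1), the right side of (2) divided by $w_j$ differs from
$$2\kappa\theta_j-\kappa^2=\theta_j^2-(\theta_j-\kappa)^2$$
by at most $K^2(K+1)/(q-1)<1/4$.

Suppose also that $\theta_j(s)=\mu\in\{0,1,\dots,K\}$. The maximum of the displayed expression is $\mu^2$ over $\kappa\equiv\mu\pmod 2$, and $\mu^2-1$ over the other parity. Since $\theta_{j+1}=q(u_j^0-u_j^1)/w_j$, we get
$$(-1)^\mu\,\theta_{j+1}(s)\ge q/2>K. \tag{3}$$

Call a closed interval *$j$-good* if $\theta_1,\dots,\theta_j$ map it into $[0,K]$ and $\theta_j$ maps its endpoints to $0$ and $K$, in some order. The interval $[0,K]$ is 1-good.

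Let $j<r$. A $j$-good interval contains points $s_0,\dots,s_K$, in monotone order, with $\theta_j(s_\mu)=\mu$. By (3) and continuity, there is a $(j+1)$-good interval between any two consecutive ones. By induction there are $K^{r-1}$ intervals that are $r$-good and have disjoint interiors.

Choose in each of them a point where $\theta_r=K/2$. The function $\theta_r$ is not affine between two consecutive chosen points, because it also takes the value $0$ or $K$ there.

**Step 5: the set $V$.** Let $\psi(s)$ be the minimum of $y_r$ over the points of $Q$ with $w_1=1$ and $x_1=s$. This function is convex and piecewise affine, with finitely many pieces.

If $\psi$ is affine on a closed interval, then convex combinations of the greedy points at its ends are minimizers. By Step 3, the greedy point is then an affine function of $s$ on that interval. So by Step 4, $\psi$ has at least $K^{r-1}-1$ breakpoints.

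Let $V$ be the set of greedy points with $w_1=1$ and $x_1$ a breakpoint. Then $|V|\ge K^{r-1}-1\ge k^{c_0k}$ for a suitable $c_0>0$, and (Q2) holds by Step 3.

Finally let $\xi$ and $\eta$ be as in (Q3). After subtracting $\eta_1\xi$ we may assume $\eta_1=0$. For small $\varepsilon>0$, both points $\xi\pm\varepsilon\eta$ lie in $Q$. So both points $(\xi_2,\xi_3)\pm\varepsilon(\eta_2,\eta_3)$ lie in the epigraph of $\psi$. Their midpoint is a vertex of the epigraph, which forces $\eta_2=\eta_3=0$. Now (Q2) gives $\eta=0$. ∎

## 4. Many extreme totally balanced and exact games

A game is totally balanced if and only if it is the minimum of finitely many additive games [9].

Restriction to $n-1$ players maps both $\mathcal T_n$ and $\mathcal E_n$ onto $\mathcal T_{n-1}$. Indeed, write $v\in\mathcal T_{n-1}$ as a minimum of additive games $x$, and extend each $x$ to the new player so that $x(N)=0$. The minimum of the extensions is exact and restricts to $v$. Restriction is linear and preserves additivity, so it maps generators modulo additive games to generators modulo additive games. Hence
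$$e_n\ge t_{n-1},\qquad t_n\ge t_{n-1}. \tag{4}$$
It therefore suffices to bound $t_n$ from below for large odd $n$.

### 4.1 A family of coalitions

Write $n=2m+7$. The players are a special player $*$ and $m+3$ pairs of *partners* $i^+,i^-$, for $i\in[m+3]$. For $Z\subseteq[m+3]$ put $Z^\pm=\{i^+,i^-:i\in Z\}$. Set
$$z=\lfloor m/10^6\rfloor,\qquad k=z+3 .$$

Call a coalition *based* if it contains $*$ and $\{1,2,3\}^\pm$. There are $4^m$ based coalitions. A pair is *full* in $S$ if both partners belong to $S$. Let $\ell(S)$ be the number of full pairs of $S$ with index at least 4.

**Lemma 6.** For large $m$ there is a family $\mathcal F$ of based coalitions, and for each $S\in\mathcal F$ a $k$-set $Z(S)\supseteq\{1,2,3\}$ with $Z(S)^\pm\subseteq S$, such that:

- **(F1)** $|\mathcal F|\ge4^m/30$. The family $\mathcal Z=\{Z(S):S\in\mathcal F\}$ has $o(4^m)$ members, and any two distinct members share at most $k/2$ elements.
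- **(F2)** Both $|S|\bmod3$ and $\ell(S)\bmod2$ are constant on $\mathcal F$.
- **(F3)** If $S,S'\in\mathcal F$, $\ell(S)=\ell(S')$ and $Z(S')^\pm\subseteq S$, then $Z(S')=Z(S)$.

*Proof.* For each integer $\ell$ with $m/5\le\ell\le m$, let
$$p_\ell=\binom\ell z\Big/\binom mz\ \ge\ \Big(\frac{\ell-z}{m}\Big)^z\ge6^{-z}.$$
Draw a batch of $J_\ell=\lceil1/(2p_\ell)\rceil$ uniformly random $z$-subsets of $\{4,\dots,m+3\}$. All draws are independent, and there are at most $m6^z=o(4^m)$ of them in total.

Two given draws share at least $z/3$ elements with probability at most $2^z(z/m)^{z/3}\le50^{-z}$. Since $m^2(36/50)^z\to0$, with probability $1-o(1)$ no two draws do so.

Call a based coalition $S$ *good* if $\ell=\ell(S)\ge m/5$ and exactly one draw $R$ of batch $\ell$ has $R^\pm\subseteq S$. In that case put $Z(S)=R\cup\{1,2,3\}$. A fixed $S$ with $\ell(S)=\ell\ge m/5$ is good with probability
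$$J_\ell p_\ell(1-p_\ell)^{J_\ell-1}\ge\tfrac12\big(1-(J_\ell-1)p_\ell\big)\ge\tfrac14 .$$

For a uniformly random based coalition, $\ell(S)$ is binomial with parameters $m$ and $1/4$. So the expected proportion of good coalitions is at least $1/4-o(1)$. Fix an outcome in which this proportion is at least $1/5$ and no two draws share $z/3$ or more elements.

Split the good coalitions into six classes by the residues in (F2), and let $\mathcal F$ be the largest class. Property (F1) holds because $z/3+3\le k/2$. Property (F3) follows from the uniqueness of $R$. ∎

For each $Z\in\mathcal Z$ fix one *reference* coalition $S_Z\in\mathcal F$ with $Z(S_Z)=Z$. Call the other members of $\mathcal F$ *free*. For large $n$ there are at least $4^m/32=2^{n-12}$ free coalitions.

Take $A,Q,V$ from Proposition 5. Identify each $\mathbb R^Z$ with $\mathbb R^k$ by listing $Z$ in increasing order, so that the indices $1,2,3$ come first.

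A *code* assigns an arbitrary vector $\xi^S\in V$ to each free coalition $S$. For reference coalitions we always put $\xi^S=0$. We will produce from each code an extreme game, and then recover the code from the ray of that game.

### 4.2 The game of a code

It is convenient to reverse signs and work in $-\mathcal T_n$. Its members are the maxima of finitely many additive games. For $f\in-\mathcal T_n$ and nonempty $S$, the set
$$X_f(S)=\{x\in\mathbb R^S:\ x(S)=f(S),\ x(T)\le f(T)\text{ for all }T\subseteq S\}$$
is nonempty.

Fix $\varepsilon>0$ with $\varepsilon\|\xi\|_\infty\le1/4$ for all $\xi\in V$. Given a code, define a vector $x^S\in\mathbb R^S$ for each $S\in\mathcal F$ as follows.

- For $i\in Z(S)$, put $x^S(i^\pm)=1\pm\varepsilon\xi^S_i$.
- Players in the other full pairs of $S$ get $1/2$.
- Players whose partner is not in $S$ get $3$.
- The entry at $*$ is chosen so that $x^S(S)=0$.

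All entries except the one at $*$ lie in $[1/2,3]$. Extend $x^S$ by a constant $-M$ outside $S$, and put
$$f(T)=\max_{S\in\mathcal F}x^S(T).$$
Then $f\in-\mathcal T_n$. We take $M$ so large that, whenever $T$ is contained in some member of $\mathcal F$, the maximum is attained at a member containing $T$.

For $a\in A$, let $|a|$ be its number of nonzero entries. For $Z\in\mathcal Z$, let $G_{Z,a}$ be the coalition obtained from $Z^\pm$ by deleting $i^+$ whenever $a_i=1$ and $i^-$ whenever $a_i=-1$.

**Lemma 7.** Let $S\in\mathcal F$, $Z=Z(S)$, $i\in Z$ and $a\in A$. Then:

(a) $f(S)=0$, and $f(S-p)=-x^S(p)$ for each player $p\in\{1,2,3\}^\pm$.

(b) $f(S\setminus\{i\}^\pm)=-2$.

(c) $f(Z^\pm)=2k$, $\ f((Z-i)^\pm)=2k-2$, and $f(G_{Z,a})=2k-|a|$.

(d) $f(\{1^+\})=1+\varepsilon$, $\ f(\{1^-\})=1$, and $f(\{1^+,1^-\})=2$.

*Proof.* (a) The vector $x^S$ attains these values. Any other $S'\in\mathcal F$ containing $S-p$ is based, so it strictly contains $S$. Hence $x^{S'}(S)=-x^{S'}(S'\setminus S)\le-1/2$. It follows that $x^{S'}(S-p)\le-1/2-3/4\le-x^S(p)$.

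(b) Let $T=S\setminus\{i\}^\pm$, so that $x^S(T)=-2$. Suppose $T\subseteq S'\in\mathcal F$, and put $D=S'\setminus T$. We must show that $x^{S'}(D)\ge2$.

By (F2), $|D|\equiv2\pmod3$. The claim is clear if $|D|\ge5$, or if some member of $D$ has its partner outside $S'$. So assume that $|D|=2$ and that both members of $D$ lie in full pairs of $S'$.

If they lay in different pairs, we would have $\ell(S')=\ell(S)+1$, contrary to (F2). So $D=\{j\}^\pm$ for some $j$, and $\ell(S')=\ell(S)$. If $j\notin Z(S')$, then $Z(S')^\pm\subseteq T\subseteq S$, and (F3) gives $Z(S')=Z$. This is impossible because $Z^\pm\not\subseteq T$. Hence $j\in Z(S')$ and $x^{S'}(D)=2$.

(c) If $Z(S')=Z$, the values of $x^{S'}$ on the three coalitions are
$$2k,\qquad 2k-2,\qquad 2k-|a|-\varepsilon\langle a,\xi^{S'}\rangle .$$
The last is at most $2k-|a|$, with equality for $S'=S_Z$.

Now let $Z(S')\ne Z$, where $S'$ contains the coalition in question. A full pair of that coalition contributes 2 if its index lies in $Z\cap Z(S')$, and 1 otherwise. By (F1), the first two values are at most $3k/2\le2k-2$. By (F1) and (Q1), the third is at most
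$$(k-|a|)+k/2+3|a|\le2k-|a| .$$

(d) We have $\xi^S_1=1$ for free coalitions and $\xi_1^S=0$ for reference coalitions. ∎

**Lemma 8.** For $S\in\mathcal F$, every $x\in X_f(S)$ agrees with $x^S$ on $Z(S)^\pm$.

*Proof.* Put $Z=Z(S)$. By Lemma 7(a,b), $x(i^+)+x(i^-)\ge2$ for all $i\in Z$. Since $x(Z^\pm)\le2k$, equality holds throughout. So we can write $x(i^\pm)=1\pm\varepsilon\eta_i$ with $\eta\in\mathbb R^Z$.

The inequalities $x(G_{Z,a})\le2k-|a|$ say that $\eta\in Q$. By Lemma 7(a), $x(p)\ge x^S(p)$ for all six players $p\in\{1,2,3\}^\pm$. Hence $\eta_i=\xi_i^S$ for $i=1,2,3$. By (Q2), $\eta=\xi^S$. ∎

### 4.3 Recovering the code from one extreme summand

The game $f$ need not be extreme. Consider the linear functional
$$\tau(g)=g(\{1^+\})+g(\{1^-\})-g(\{1^+,1^-\}).$$
It vanishes on additive games, and $\tau(f)=\varepsilon>0$. By decomposing $f$ into extreme games and an additive game, we can write $f=g+g'$, where $g,g'\in-\mathcal T_n$, the game $g$ is extreme, and $\tau(g)>0$.

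For each $S\in\mathcal F$ choose any $y^S\in X_g(S)$. We claim that
$$T\subseteq Z(S)^\pm\ \text{ and }\ x^S(T)=f(T)\quad\Longrightarrow\quad y^S(T)=g(T). \tag{5}$$
To see this, take $y'\in X_{g'}(S)$. Then $y^S+y'\in X_f(S)$. By Lemma 8, $y^S(T)+y'(T)=f(T)=g(T)+g'(T)$. Since $y^S(T)\le g(T)$ and $y'(T)\le g'(T)$, both are equalities.

Let $S$ be free, and put $Z=Z(S)$ and $R=S_Z$. Apply (5) to both $S$ and $R$, using Lemma 7(c).

First, $y^S$ and $y^R$ have equal sums on $Z^\pm$ and on each $(Z-i)^\pm$. So there is $\eta\in\mathbb R^Z$ with
$$y^S(i^\pm)-y^R(i^\pm)=\pm\eta_i\qquad(i\in Z).$$

Second, they have equal sums on $G_{Z,a}$ whenever $\langle a,\xi^S\rangle=0$. This says that $\langle a,\eta\rangle=0$ for all such $a$. By (Q3), $\eta=\eta_1\xi^S$.

Finally, (5) and Lemma 7(d) give
$$y^S(1^+)=g(\{1^+\}),\qquad y^R(1^+)=g(\{1^+,1^-\})-g(\{1^-\}).$$
So $\eta_1=\tau(g)$, and therefore
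$$\xi_i^S=\frac{y^S(i^+)-y^R(i^+)}{\tau(g)}\qquad(i\in Z).$$

The right side is computed from $g$ alone. It does not change when $g$ is multiplied by a positive number or shifted by an additive game. So different codes give different extreme rays, and
$$t_n\ge|V|^{2^{n-12}}\ge k^{c_0k\,2^{n-12}}$$
for large odd $n$. Since $k=\Theta(n)$, this and (4) complete the proof of Theorem 1(b). ∎

## 5. Extreme supermodular games with large values

Write $\partial_ig(T)=g(T+i)-g(T)$ and
$$\sigma_i(g)=\partial_ig(N-i)-\partial_ig(\emptyset).$$
We call $(i,j\mid T)$ a *square* with directions $i,j$ and base $T$. It is *tight* for $g$ if $\Delta_{ij}g(T)=0$. If $v=g+g'$ with $g$ and $g'$ supermodular, then every square that is tight for $v$ is tight for $g$. We write $\mathbf 1[\cdot]$ for the indicator of a condition.

Let $n=m+8$ with $m\ge1$. The players are the five members of $W=\{a,b_1,b_2,c,d\}$, three players $u_1,u_2,z$, and the members of $[m]$.

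### 5.1 A doubling relation

For $j\in\{1,2\}$, give $a$ and $b_j$ weight 2. Give the other three members of $W$ weight 1, and call them *light*. For $X\subseteq W$ let $\omega_j(X)$ be its total weight, and put
$$h_j(X)=\max\{0,\omega_j(X)-2\}.$$
This is a convex function of a nonnegative additive function, so it is supermodular. It has $\Delta_{ab_j}h_j(\emptyset)=2$ and $\Delta_{ab_{3-j}}h_j(\emptyset)=1$.

**Lemma 9.** If every square tight for $h_j$ is tight for $g:2^W\to\mathbb R$, then $\Delta_{ab_j}g(\emptyset)=2\Delta_{ab_{3-j}}g(\emptyset)$.

*Proof.* All squares whose base has weight at least 2 are tight. So $\partial_ag$ is constant on the subsets of $W-a$ of weight at least 2. In particular $\partial_ag(\{b_j\})=\partial_ag(\{p,p'\})$ for distinct light $p,p'$.

The squares $(p,p'\mid\emptyset)$ and $(p,p'\mid\{a\})$ are also tight. Hence
$$\partial_ag(\{p,p'\})=\partial_ag(\{p\})+\partial_ag(\{p'\})-\partial_ag(\emptyset).$$
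Thus $\Delta_{ab_j}g(\emptyset)=\Delta_{ap}g(\emptyset)+\Delta_{ap'}g(\emptyset)$ for each of the three light pairs. So $\Delta_{ap}g(\emptyset)=\frac12\Delta_{ab_j}g(\emptyset)$ for every light $p$. ∎

### 5.2 The Gray code

Let $L=2^m-1$, and let $Y_0=\emptyset,Y_1,\dots,Y_L$ be the reflected Gray code, which lists all subsets of $[m]$. Step $t$ leads from $Y_{t-1}$ to $Y_t$. It toggles the element 1 if $t$ is odd, and the element $1+\min Y_{t-1}$ if $t$ is even.

Put $j(t)=1$ for odd $t$ and $j(t)=2$ for even $t$, and call $j(t)$ the *colour* of step $t$. The steps of colour 1 are all the edges of the cube $2^{[m]}$ that toggle 1. The steps of colour 2 are all the edges that toggle the successor of the minimum.

Define
$$\pi_1(Y)=|Y\setminus\{1\}|,\qquad\pi_2(Y)=\sum_{i\in Y,\ i\ne1+\min Y}2^{-i},$$
with $\pi_2(\emptyset)=0$. Adding an element to $Y$ leaves $\pi_j$ unchanged along a step of colour $j$, and strictly increases it along every other edge. For $\pi_2$, note that adding an element $i<\min Y$ changes the value from less than $2^{-i}$ to at least $2^{-i}$.

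### 5.3 The construction

**Proposition 10.** Let $\beta_1=1,\beta_2,\dots,\beta_{L+1}$ be any sequence with $\beta_{t+1}/\beta_t\in\{2,\frac12\}$ for all $t$. There is an extreme supermodular game $g$ with $\sigma_z(g)=1$ and
$$\Delta_{ab_{j(t)}}g(Y_{t-1})=\beta_t\qquad(1\le t\le L+1). \tag{6}$$

*Proof.* For $X\subseteq W$ let $H_0(X)=\mathbf 1[\{a,b_1\}\subseteq X]$. For $1\le t\le L$, let $H_t$ be the positive multiple of $h_1$ or $h_2$ with
$$\Delta_{ab_{j(t)}}H_t(\emptyset)=\beta_t,\qquad\Delta_{ab_{j(t+1)}}H_t(\emptyset)=\beta_{t+1}.$$

Put $\mu_j(Y)=\beta_t$ if $Y$ is an end of a step $t$ of colour $j$, and $\mu_j(Y)=0$ if there is no such step. Thus $\mu_j(Y_t)=\Delta_{ab_j}H_t(\emptyset)$ whenever $\mu_j(Y_t)\neq0$. Also put
$$\phi_j(X)=\mathbf 1[X\ne\emptyset]+\binom{|X|}2-\mathbf 1[\{a,b_j\}\subseteq X].$$
We have $\Delta_{ab_j}\phi_j(\emptyset)=-1$, and all other second differences of $\phi_j$ are nonnegative.

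Let $T_0=\{b_2,c,d\}$, and let $\delta(T)=\mathbf 1[T\supsetneq T_0]$ for $T\subseteq N-z$. This function is nondecreasing. Its second differences equal $-1$ on squares with base $T_0$ and are nonnegative elsewhere.

For $S\subseteq N$ write $X=S\cap W$ and $Y=S\cap[m]$, and let $t$ be the index with $Y=Y_t$. Define
$$\begin{aligned}
F(S)&=H_t(X)+\sum_{j=1}^2\mathbf 1[u_j\in S]\,\mu_j(Y)\,\phi_j(X),\\
D(S)&=\mathbf 1[z\in S]\,\delta(S-z),\\
B(S)&=\binom{|S-z|}2-\binom{|X|}2+\sum_{j=1}^2\mathbf 1[u_j\in S]\big(\pi_j(Y)+\mathbf 1[d\in S]\,|Y|\big).
\end{aligned}$$
Let $v=F+D+MB$ for a large constant $M$.

**The game $v$ is supermodular.** Squares with direction $z$ involve only $D$. Their second differences are nonnegative because $\delta$ is nondecreasing.

Consider the other squares. The two binomial terms of $B$ together contribute 1, unless both directions lie in $W$. For two directions in $[m]$, the remaining terms of $B$ contribute more than $-1$, because $\pi_1$ is additive and $\pi_2$ is nondecreasing with values in $[0,1)$. For all other pairs of directions they contribute a nonnegative amount.

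We need the squares that link consecutive sets of the Gray code to be tight. For this we make one adjustment: from now on, replace $B$ by
$$B(S)-|S\cap\{u_1,u_2\}|\cdot|Y| ,$$
both here and in the definition of $v$. This changes only the squares with directions $u_j$ and $i\in[m]$. On such a square with base $T$ and $Y=T\cap[m]$, the second difference of $B$ is now
$$\pi_j(Y+i)-\pi_j(Y)+\mathbf 1[d\in T].$$

So among the squares without direction $z$, the second difference of $B$ is positive except on the following two types, where it is zero:

1. Both directions lie in $W$.
2. The directions are $u_j$ and some $i\in[m]$, the corresponding edge of $2^{[m]}$ is a step of colour $j$, and the base does not contain $d$.

For large $M$ it suffices to check $F+D$ on these two types.

On type 1, $F$ has nonnegative second differences by the choice of $\mu_j$ and $\phi_j$. The only square of this type on which $D$ has a negative second difference is $(a,b_1\mid T_0+z)$. There $F$ contributes 1 and $D$ contributes $-1$, so the square is tight for $v$.

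On type 2, $F$ contributes 0, because $\mu_j$ has the same value at both ends of the step. The contribution of $D$ is nonnegative, because $d\in T_0$ and the base omits $d$.

**Passing to an extreme summand.** The functional $\sigma_z$ is linear and vanishes on additive games, and $\sigma_z(v)=1$. So $v$ has an extreme supermodular summand with $\sigma_z>0$. Scale it to a game $g$ with $\sigma_z(g)=1$. Every square tight for $v$ is tight for $g$. We prove (6) by induction on $t$.

*The case $t=1$.* The function $\partial_zg$ is constant along every edge on which $\delta$ is constant. The two level sets of $\delta$ are a down-set and an up-set, so both are connected. Hence $\partial_zg=\partial_zg(\emptyset)+\delta$. Tightness of $(a,b_1\mid T_0+z)$ now gives $\Delta_{ab_1}g(T_0)=1$.

On subsets of $W$ we have $v=H_0$, so all squares there with directions other than $\{a,b_1\}$ are tight. For $p\in T_0$ and $T\subseteq T_0-p$ it follows that
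$$\Delta_{ab_1}g(T+p)-\Delta_{ab_1}g(T)=\Delta_{ap}g(T+b_1)-\Delta_{ap}g(T)=0 .$$
Hence $\Delta_{ab_1}g(\emptyset)=1=\beta_1$.

*From $t$ to $t+1$.* Let $t\le L$ and $j=j(t)$. For $Y\in\{Y_{t-1},Y_t\}$, the square $(a,b_j\mid Y+u_j)$ is tight. So $-\Delta_{ab_j}g(Y)$ equals the second difference of the function
$$X\mapsto\partial_{u_j}g(X\cup Y)\qquad(X\subseteq\{a,b_j\}).$$
The squares of type 2 whose base omits $z$ are tight, so this function is the same for $Y_{t-1}$ and $Y_t$. Therefore
$$\Delta_{ab_j}g(Y_t)=\Delta_{ab_j}g(Y_{t-1})=\beta_t .$$

Every square tight for $H_t$ is tight for the function $X\mapsto g(X\cup Y_t)$ on $2^W$. Lemma 9 now gives $\Delta_{ab_{j(t+1)}}g(Y_t)=\beta_{t+1}$. ∎

The $2^L$ admissible sequences give distinct rays. So $s_n\ge2^{2^{n-8}-1}$, which is the independent lower bound mentioned in Section 2.

**Proof of Theorem 2.** Apply Proposition 10 with $\beta_t=2^{t-1}$. Since $\partial_ag$ is nondecreasing, (6) gives $\sigma_a(g)\ge\beta_{L+1}=2^L$. Put
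$$\rho(S)=\sum_{i\in S}\partial_ig(N-i)-g(S).$$
This function is submodular and has $\partial_i\rho(N-i)=0$ for all $i$. So it is a polymatroid.

Suppose $\rho=\rho'+\rho''$ with $\rho',\rho''$ polymatroids. Since $g$ is extreme, $\rho'$ is a multiple of $\rho$ plus an additive function. Also $\partial_i\rho'(N-i)=0$ for all $i$, so the additive function is zero. Thus $\rho$ is extremal.

Finally, $\rho(\{i\})=\sigma_i(g)$ for every $i$. Hence $\rho(\{a\})/\rho(\{z\})\ge2^L=2^{2^{n-8}-1}$. The matching upper bound is Csirmaz's $\lambda_n<2^{2^n}$ [2]. ∎

## 6. Proof of Corollary 3

(a) The *conditional independence structure* of $(X_i)_{i\in N}$ is the set of disjoint triples $(A,B,C)$ such that $X_A$ and $X_B$ are independent given $X_C$; see [13]. The entropy function $H$ is submodular. A triple belongs to the structure exactly when the submodular inequality
$$H(A\cup C)+H(B\cup C)\ge H(A\cup B\cup C)+H(C)$$
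holds with equality. So the structure is determined by the smallest face of $\mathcal S_n$ containing $-H$, and Theorem 1(a) gives the upper bound.

The lower bound is an elementary construction, for which we claim no novelty. Take $N=[n]$ and $K\subseteq\{3,\dots,n\}$. Let $X_1$ and the $X_i$ with $i\in K$ be independent fair bits. Let $X_2$ be their sum modulo 2, and let all remaining variables equal $X_1$. Then $X_1$ and $X_2$ are dependent given $X_C$ exactly when $C=K$. Independent products of these examples make them dependent for exactly the sets $C$ in any prescribed family. This gives $2^{2^{n-2}}$ structures.

(b) The coherent lower probabilities are the nonnegative exact games with $v(N)=1$. Their vertices correspond to the extreme rays of the cone of nonnegative exact games. The XOS valuations are the maxima of finitely many nonnegative additive games, or equivalently the nondecreasing members of $-\mathcal T_n$.

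Modulo additive games, these two cones map onto $\mathcal E_n$ and $-\mathcal T_n$ respectively. So they have at least $e_n$ and $t_n$ extreme rays. Their additional defining inequalities have integer coefficient vectors of $\ell_1$-norm at most 2, so the upper bound of Section 2 applies unchanged. ∎

We have not determined the constants in the exponents. In particular, it remains open whether $2^{-n}\log s_n$ converges. By [11] and Theorem 1, all its limit points lie in $[\frac14,3]$.

## References

1. N. Alon and V. H. Vũ, Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs, *J. Combin. Theory Ser. A* 79 (1997).
2. L. Csirmaz, On the supremum of singleton ratios in submodular functions, arXiv:2604.23634 (2026).
3. E. P. Csirmaz and L. Csirmaz, Attempting the impossible: enumerating extremal submodular functions for $n=6$, *Mathematics* 13 (2025), 97.
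4. J. Edmonds, Submodular functions, matroids, and certain polyhedra, in *Combinatorial Structures and Their Applications*, Gordon and Breach, 1970.
5. K. Elbassioni, Z. Lotker and R. Seidel, Upper bound on the number of vertices of polyhedra with 0,1-constraint matrices, arXiv:cs/0507038 (2005).
6. B. Gärtner, C. Helbling, Y. Ota and T. Takahashi, Large shadows from sparse inequalities, arXiv:1308.2495 (2013).
7. M. Haiman and Y. Yao, Irreducibility of generalized permutohedra, supermodular functions, and balanced multisets, arXiv:2303.05751 (2023).
8. J. Håstad, On the size of weights for threshold gates, *SIAM J. Discrete Math.* 7 (1994).
9. E. Kalai and E. Zemel, Totally balanced games and games of flow, *Math. Oper. Res.* 7 (1982).
10. T. Kroupa and M. Studený, Facets of the cone of totally balanced games, arXiv:1812.00576 (2018).
11. G. Loho, A. Padrol and G. Poullot, Many rays of the submodular cone, arXiv:2510.03177 (2025).
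12. L. S. Shapley, Cores of convex games, *Internat. J. Game Theory* 1 (1971).
13. M. Studený, *Probabilistic Conditional Independence Structures*, Springer, 2005.
14. M. Studený and V. Kratochvíl, Facets of the cone of exact games, arXiv preprint (2021).
15. M. Telgarsky, Benefits of depth in neural networks, *Proc. COLT* (2016).
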